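\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Remarks}[subsection]{Remarks}
\newtheorem{Example}[subsection]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sort}{sort}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
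\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\alk}{{}_{a}\ell_{k}}

\title[The simplicial complex of a coefficient form]{The simplicial complex
associated with a Drinfeld coefficient form: a short proof of Gekeler's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekeler proved that the zeroes of the coefficient forms \(\alk\) and of the
para-Eisenstein series \(\alpha_k\) project onto full subcomplexes of the
Bruhat--Tits building. These are strongly equidimensional of codimension 1,
have no boundary, and are connected in rank at least 3; those of the
coefficient forms are permuted by the involution of the Dynkin diagram. We give
a short proof of the whole theorem. It starts from the same vanishing criterion
as the original proof, and replaces its case analysis by a count of signs.
\end{abstract}

\maketitle

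\section{Introduction and notation}

\subsection{} The building map sends the zero set of a Drinfeld modular form
\(f\) of rank \(r\) to a subset \(\BT(f)\) of the Bruhat--Tits building. In
general this subset is not a subcomplex. The Main Theorem of \cite{VI} says that
it is one, and of a very regular shape, if \(f\) is a coefficient form or a
para-Eisenstein series. The purpose of this note is to give a simpler proof of
that result, which is restated as Theorem~\ref{Main} below.

\subsection{} Coefficient forms of rank 2 were treated in \cite{G}. In arbitrary
rank, \cite{II} and \cite{V} give a criterion for \(f\) to have a zero above a
given point of the building. The paper \cite{V} deduces that \(\alpha_k\) is
simplicial, as is \(\alk\) for \(k\le\deg a\), and leaves the other \(\alk\)
open. In \cite{VI} the criterion is rewritten as the equality of the \(k\)-th
and the \((k+1)\)-th smallest of certain numbers \(x_i+s\). Most of that paper
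(Sections 4--7) then follows the positions of these two numbers in a diagram,
case by case, as one passes from a vertex to its neighbors.

We avoid this bookkeeping. The coordinates \(x_i\) are defined only up to a
common constant, and we choose the constant so that the two equal numbers are
zero. From then on only the signs of the \(x_i+s\) matter. A single perturbation
gives both strong equidimensionality and boundarylessness
(Proposition~\ref{Local}), and connectedness reduces to a walk in a grid
(Proposition~\ref{Connected}).

\subsection{} We use the notation of \cite{VI}. Let \(\FF=\FF_q\), \(A=\FF[T]\)
and \(K_\infty=\FF((T^{-1}))\), and let \(C_\infty\) be the completion of an
algebraic closure of \(K_\infty\), with \(|T|=q\). Fix \(r\ge2\) and put
\(\Gamma=\GL(r,A)\). The Drinfeld space \(\Omega\) consists of the points
\(\bo=(\omega_1:\dots:\omega_r)\) of \(\mathbb{P}^{r-1}(C_\infty)\) with
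\(K_\infty\)-linearly independent coordinates; we take \(\omega_r=1\). The
lattice \(\Lambda_{\bo}=\sum A\omega_i\) has the exponential function
\[
 e_{\bo}(z)=z\prod_{0\ne w\in\Lambda_{\bo}}(1-z/w)
 =\sum_{k\ge0}\alpha_k(\bo)z^{q^k},
\]
and its Drinfeld module \(\phi^{\bo}\) has the operator polynomials
\(\phi^{\bo}_a(X)=\sum_k\alk(\bo)X^{q^k}\). For \(0\ne a\in A\), the kernel of
\(\phi_a^{\bo}\) is \({}_a\phi^{\bo}=e_{\bo}(a^{-1}\Lambda_{\bo})\). The
\textbf{para-Eisenstein series} \(\alpha_k\) and the \textbf{coefficient forms}
\(\alk\) are modular for \(\Gamma\), so their zero sets are \(\Gamma\)-stable.

\subsection{}\label{Building} We recall some standard facts on the Bruhat--Tits
building \(\BT\) of \(\PGL(r,K_\infty)\); see \cite[Sections 0 and 1.2]{V} and
\cite[Sections 6.9 and 10.1]{AB}. Complexes are identified with their
realizations. For a complex \(\mathcal S\), the set of points with rational
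barycentric coordinates is \(\mathcal S(\QQ)\).

The points of \(\BT\) are the similarity classes of norms \(\nu\) on
\(K_\infty^r\), and \(\Gamma\) acts simplicially by
\((\gamma\nu)(\bu)=\nu(\bu\gamma)\). The \textbf{building map}
\(\lambda\colon\Omega\to\BT(\QQ)\) sends \(\bo\) to the class of
\(\bu\mapsto|\sum u_i\omega_i|\). It is surjective and \(\Gamma\)-equivariant.
The \textbf{standard apartment} \(\cA\cong\RR^r/\RR(1,\dots,1)\) consists of the
classes of the norms
\[
 \nu_{\bx}(\bu)=\max_i|u_i|q^{x_i}\qquad(\bx\in\RR^r).
\]
Its open simplices are the cells cut out by the hyperplanes \(x_i-x_j=n\), where
\(i\ne j\) and \(n\in\ZZ\). In particular, a point lies in an open
\((r-2)\)-simplex if and only if it lies on exactly one of these hyperplanes.
The vertices are the classes of integral vectors, and two integral vectors that
differ by a standard basis vector give adjacent vertices. The permutation
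matrices in \(\Gamma\) act on \(\cA\) by permuting the coordinates. The
\textbf{Weyl chamber} \(\cW\subset\cA\) is given by \(x_1\ge\dots\ge x_r\), and
\(\BT=\Gamma\cW\).

\subsection{} A subcomplex of \(\BT\) is \textbf{full} if it contains every
simplex whose vertices it contains; examples are \(\cA\) and \(\cW\). A
non-empty subcomplex is \textbf{strongly equidimensional} of codimension 1 if
each of its simplices is a face of one of its \((r-2)\)-simplices. It is
\textbf{boundaryless} if, in addition, each of its \((r-3)\)-simplices is a face
of at least two of them. (For \(r=2\) this last condition is void.)

For a modular form \(f\) put
\[
 \BT(f)=\lambda(\{\bo\in\Omega\mid f(\bo)=0\}),\quad
 \cA(f)=\BT(f)\cap\cA,\quad \cW(f)=\BT(f)\cap\cW.
\]
One calls \(f\) \textbf{simplicial} if \(\BT(f)\) is the set of \(\QQ\)-points
of a full subcomplex of dimension \(r-2\) in which each vertex belongs to an
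\((r-2)\)-simplex. The three symbols then also denote the corresponding
complexes.

\begin{Theorem}[Gekeler]\label{Main}
Let \(f=\alpha_k\) with \(k\ge1\), or \(f=\alk\) with \(d=\deg a\ge1\) and
\(1\le k<rd\).
\begin{enumerate}[label=\(\mathrm{(\roman*)}\)]
\item The form \(f\) is simplicial. The complexes \(\BT(\alk)\), \(\cA(\alk)\),
\(\cW(\alk)\) depend only on \(d\) and \(k\), and are written \(\BT(d,k)\),
\(\cA(d,k)\), \(\cW(d,k)\).
\item For \(k\le d\) these coincide with \(\BT(\alpha_k)\), \(\cA(\alpha_k)\),
\(\cW(\alpha_k)\), respectively.
\item \(\BT(f)\), \(\cA(f)\) and \(\cW(f)\) are strongly equidimensional of
codimension 1.
\item \(\BT(f)\) and \(\cA(f)\) are boundaryless.
\item For \(r\ge3\), each of \(\BT(f)\), \(\cA(f)\) and \(\cW(f)\) is connected.
\item The involution \(\bx\mapsto\hat{\bx}\) of \(\BT\) that reverses the Dynkin
diagram, given on \(\cA\) by
\(\hat{\bx}=(x_1-x_r,x_1-x_{r-1},\dots,x_1-x_1)\), maps \(\cW(d,k)\) onto
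\(\cW(d,rd-k)\). The same holds with \(\cA\) or \(\BT\) in place of \(\cW\).
\end{enumerate}
\end{Theorem}

\begin{Remarks}
\begin{enumerate}[wide, label=(\roman*)]
\item These are the ten assertions of \cite[Theorem 1.8]{VI}, with the parallel
statements for \(\alpha_k\) and \(\alk\) merged. We prove all of them, including
the three that \cite{VI} takes over from \cite{V}. Apart from the standard facts
above we quote only the criterion from \cite{II} and \cite{V}
(Theorem~\ref{Criterion}), which \cite{VI} quotes as well. No result of
\cite{VI} is assumed.
\item Several ideas are taken from \cite{VI}: the sequence \((v_j)\) and the
monotonicity argument in Proposition~\ref{Translation}, the constancy of the
order of the \(x_i+s\) on open simplices in Proposition~\ref{Full}, the use of
vertex stabilizers in \ref{ConnectedBT}, and the reversal of order in
Section~\ref{SInvolution}. The simplification lies in Section~\ref{SCentered}
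and in Propositions \ref{Local} and \ref{Connected}.
\end{enumerate}
\end{Remarks}

\subsection{} Sections \ref{SCriterion} and \ref{SSubcomplex} identify
\(\cA(f)\) with an explicit full subcomplex \(\cZ\) of \(\cA\), and
Section~\ref{SCentered} describes \(\cZ\) by signs and proves (ii). Parts (i),
(iii) and (iv) are obtained in Section~\ref{SLocal}, part (v) in
Section~\ref{SConnected}, and part (vi) in Section~\ref{SInvolution}.

Throughout, \(f\) is as in Theorem~\ref{Main}. To treat both kinds of forms at
once, we put \(d=\infty\) if \(f=\alpha_k\), and in either case
\[
 D=\{s\in\ZZ\mid 0\le s<d\}.
\]

\section{The vanishing criterion}\label{SCriterion}

\subsection{} Let \(M\) be an \(\FF\)-subspace of \(C_\infty\) that meets each
ball in a finite set. Its \(j\)-th \textbf{successive minimum} \(\mu_j(M)\) is
the least \(\rho\) such that \(\{z\in M\mid |z|\le\rho\}\) has dimension at
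least \(j\). The space \(M\) is \(k\)-\textbf{inseparable} if
\(\mu_k(M)=\mu_{k+1}(M)\).

\begin{Theorem}[{\cite[Theorem 4.8]{II}, \cite[Theorem 3.2]{V}}]\label{Criterion}
Let \(\bx\in\cW(\QQ)\) and let \(\bo\) be any point of \(\lambda^{-1}(\bx)\).
Then \(\bx\in\BT(\alpha_k)\) if and only if \(\Lambda_{\bo}\) is
\(k\)-inseparable, and \(\bx\in\BT(\alk)\) if and only if \({}_a\phi^{\bo}\) is
\(k\)-inseparable.
\end{Theorem}

\begin{Definition}
The \textbf{terms} of \(\bx\in\RR^r\) are the numbers \(x_i+s\), one for each
pair \((i,s)\) with \(1\le i\le r\) and \(s\in D\). List them with
multiplicities as \(v_1(\bx)\le v_2(\bx)\le\cdots\), and put
\[
 \cZ=\cZ(d,k)=\{\bx\in\cA\mid v_k(\bx)=v_{k+1}(\bx)\}.
\]
Adding a constant to all the \(x_i\) adds it to all the \(v_j\), so \(\cZ\) is
well defined. It is stable under permutations of the coordinates.
\end{Definition}

\begin{Proposition}\label{Translation}
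A point of \(\cA(\QQ)\) belongs to \(\BT(f)\) if and only if it belongs to
\(\cZ\).
\end{Proposition}

\begin{proof}
Both conditions are invariant under permutations, so let \(\bx\in\cW(\QQ)\),
with \(x_r=0\). For \(\bo\in\lambda^{-1}(\bx)\) we have
\begin{equation}\label{Orthogonal}
 \Big|\sum u_i\omega_i\Big|=\max_i|u_i|q^{x_i}\qquad(u_i\in K_\infty).
\end{equation}
Let \(V\) be the \(\FF\)-span of the \(T^s\omega_i\) with \(1\le i\le r\) and
\(s\in D\). By \eqref{Orthogonal}, the subspace \(\{z\in V\mid|z|\le q^v\}\) has
as a basis those \(T^s\omega_i\) with \(x_i+s\le v\). Hence
\(\mu_j(V)=q^{v_j(\bx)}\), and \(V\) is \(k\)-inseparable if and only if
\(\bx\in\cZ\). If \(f=\alpha_k\), then \(V=\Lambda_{\bo}\) and
Theorem~\ref{Criterion} applies.

Let \(f=\alk\). Division with remainder gives
\(\Lambda_{\bo}=V\oplus a\Lambda_{\bo}\), so \(z\mapsto e_{\bo}(z/a)\) is an
\(\FF\)-linear bijection from \(V\) to \({}_a\phi^{\bo}\). For \(b,u\in A\) with
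\(\deg u<d\) we have \(|ab-u|=\max(|ab|,|u|)\). By \eqref{Orthogonal} it follows
that \(|aw-z|=\max(|aw|,|z|)\) for \(w\in\Lambda_{\bo}\) and \(z\in V\). Thus
\[
 |e_{\bo}(z/a)|=\frac{|z|}{|a|}\prod_{0\ne w\in\Lambda_{\bo}}
 \max\Big(1,\frac{|z|}{|aw|}\Big)\qquad(z\in V),
\]
a strictly increasing function of \(|z|\). So \({}_a\phi^{\bo}\) is
\(k\)-inseparable if and only if \(V\) is, and Theorem~\ref{Criterion} applies
again.
\end{proof}

\section{\texorpdfstring{\(\BT(f)\) as a subcomplex of \(\BT\)}{BT(f) as a
subcomplex of BT}}\label{SSubcomplex}

\begin{Proposition}\label{Full}
The set \(\cZ\) is a full subcomplex of \(\cA\).
\end{Proposition}

\begin{proof}
On an open simplex, each difference \((x_i+s)-(x_j+s')\) has constant sign.
Hence one enumeration of the pairs \((i,s)\) puts the terms in non-decreasing
order on the whole open simplex, and by continuity on its closure \(\sigma\).
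So \(v_{k+1}-v_k\) is affine on \(\sigma\). As it is non-negative, its zero set
\(\cZ\cap\sigma\) is the convex hull of the vertices of \(\sigma\) at which it
vanishes.
\end{proof}

\subsection{} The set \(\BT(f)\) is \(\Gamma\)-stable, and each simplex of
\(\BT\) is a \(\Gamma\)-translate of a simplex of \(\cA\). Propositions
\ref{Translation} and \ref{Full} therefore show that \(\BT(f)\) is the set of
\(\QQ\)-points of a full subcomplex of \(\BT\).

Let \(\sort\colon\cA\to\cW\) be the map that arranges the coordinates in
non-increasing order. It is continuous, it fixes \(\cW\) pointwise, and on each
simplex it agrees with a single permutation. As complexes,
\begin{equation}\label{Transfer}
 \cA(f)=\cZ,\qquad \cW(f)=\cZ\cap\cW=\sort(\cZ),\qquad \BT(f)=\Gamma\cZ.
\end{equation}
In particular, all three depend only on \(d\) and \(k\).

\section{Centered vectors}\label{SCentered}

\begin{Definition}
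A vector \(\bx\in\RR^r\) is \textbf{centered} if fewer than \(k\) of its terms
are \(<0\) and more than \(k\) of its terms are \(\le0\).
\end{Definition}

This says precisely that \(v_k(\bx)=v_{k+1}(\bx)=0\). Hence \emph{the points of
\(\cZ\) are the classes of the centered vectors}.

\subsection{}\label{Grid} For \(\bt\in D^r\) put \(h(\bt)=t_1+\dots+t_r\). The
vector \(-\bt\) has \(h(\bt)\) negative terms and \(r\) zero terms. It is
therefore centered if and only if \(\bt\) belongs to
\[
 G=\{\bt\in D^r\mid k-r<h(\bt)<k\}.
\]
Since \(k<rd\), the function \(h\) takes the value \(\max(0,k-r+1)\) on \(D^r\).
So \(G\) is non-empty, and so is \(\cZ\).

\subsection{} Suppose that \(k\le d\le\infty\) and that \(\bx\) is centered. For
each \(i\), the \(k\) terms \(x_i,\dots,x_i+k-1\) are not all negative, so
\(x_i+s>0\) for all \(s\ge k\). Adding or deleting positive terms does not affect
the property of being centered. Hence \(\cZ(d,k)\) is the same for all \(d\)
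with \(k\le d\le\infty\). By \eqref{Transfer}, this is Theorem~\ref{Main}(ii).

\section{Strong equidimensionality and boundarylessness}\label{SLocal}

\begin{Proposition}\label{Local}
Each simplex \(\sigma\) of \(\cZ\) is a face of an \((r-2)\)-simplex of \(\cZ\),
and of at least two such simplices if \(\dim\sigma<r-2\).
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide, label=(\roman*)]
\item Let \(\bx\) be a centered vector that represents a point of the open
simplex \(\sigma\). Let \(m\) be the number of its negative terms. Its zero
terms correspond to the elements of \(S=\{l\mid -x_l\in D\}\), so that
\(m<k<m+\#S\), that is,
\[
 0\le k-1-m\le\#S-2.
\]
Take any two distinct \(i,j\in S\). We can then choose \(\by\in\RR^r\) such that
\begin{itemize}
\item \(y_i=y_j=0\), while the other coordinates are non-zero and pairwise
distinct;
\item \(y_l<0\) for exactly \(k-1-m\) indices \(l\in S\).
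\end{itemize}
For small \(\varepsilon>0\), the vector \(\bx+\varepsilon\by\) has \(k-1\)
negative terms and two zero terms, so it is centered. Moreover, \(\{i,j\}\) is
the only pair of indices for which its coordinates differ by an integer. Thus it
lies in an open \((r-2)\)-simplex \(\tau\), the same for all small
\(\varepsilon\). As \(\cZ\) is a subcomplex, \(\tau\) belongs to \(\cZ\).
Letting \(\varepsilon\to0\) shows that \(\sigma\) is a face of \(\tau\).
\item Let \(\dim\sigma<r-2\). If \(\#S\ge3\), another pair \(\{i,j\}\) gives
another simplex, since \(\tau\) determines the pair. If \(\#S=2\), then \(-\by\)
satisfies the same conditions as \(\by\). It gives another simplex, for
otherwise the midpoint \(\bx\) of \(\bx\pm\varepsilon\by\) would lie in the open
simplex \(\tau\). \qedhere
\end{enumerate}
\end{proof}

\subsection{} Hence \(\cA(f)=\cZ\), which is non-empty by \ref{Grid}, is
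strongly equidimensional of codimension 1 and boundaryless. The same follows for
\(\BT(f)\), as each of its simplices lies in a translate
\(\gamma\cZ\subset\BT(f)\). Finally, let \(\sigma\) be a simplex of \(\cW(f)\)
and \(\tau\) an \((r-2)\)-simplex of \(\cZ\) with face \(\sigma\). Then
\(\sort(\tau)\) is an \((r-2)\)-simplex of \(\cW(f)\) with face
\(\sort(\sigma)=\sigma\). This proves parts (iii) and (iv) of
Theorem~\ref{Main} and, together with Section~\ref{SSubcomplex}, part (i).

\section{Connectedness}\label{SConnected}

In this section \(r\ge3\).

\begin{Proposition}\label{Connected}
The complex \(\cZ\) is connected.
\end{Proposition}

\begin{proof}
\begin{enumerate}[wide, label=(\roman*)]
\item Let \(\bx\) be centered, and for each \(i\) let \(t_i\) be an element of
\(D\) nearest to \(-x_i\). Along the segment from \(\bx\) to \(-\bt\), zero
terms stay zero, and each other term keeps its sign or becomes zero. So the
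segment consists of centered vectors. Thus every point of \(\cZ\) is joined
within \(\cZ\) to a vertex \(-\bt\) with \(\bt\in G\).
\item If two elements of \(G\) differ by a standard basis vector, the
corresponding vertices are adjacent, and the edge between them lies in the full
subcomplex \(\cZ\). Given \(\bt\ne\bt'\) in \(G\), call a \emph{step} the change
of one coordinate \(t_i\ne t_i'\) by \(1\) towards \(t_i'\). By induction on
\(\sum|t_i-t'_i|\), it suffices to find a step that stays in \(G\).

Every step stays in \(D^r\). If all steps raise \(h\), or all steps lower it,
then after any step the value of \(h\) lies between \(h(\bt)\) and \(h(\bt')\),
so we are still in \(G\). Otherwise we can reach both \(h(\bt)+1\) and
\(h(\bt)-1\). One of these lies in the range \(k-r<h<k\), because this range
consists of \(r-1\ge2\) consecutive integers and contains \(h(\bt)\). \qedhere
\end{enumerate}
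\end{proof}

\subsection{}\label{ConnectedBT} By \eqref{Transfer}, \(\cA(f)=\cZ\) and its
continuous image \(\cW(f)\) are connected. An element of \(\Gamma\) that fixes a
point of \(\cZ\) stabilizes the connected component of \(\BT(f)=\Gamma\cZ\) that
contains \(\cZ\). So \(\BT(f)\) is connected as soon as \(\Gamma\) is generated
by such elements.

By the Euclidean algorithm, \(\Gamma\) is generated by the diagonal matrices
over \(\FF\), which fix \(\cA\) pointwise, and the elementary matrices
\(E_{ij}(b)\) with \(i\ne j\) and \(b\in A\). Those with \(\deg b\le1\) suffice,
since \(E_{ij}(b)\) is additive in \(b\) and
\([E_{il}(b),E_{lj}(b')]=E_{ij}(bb')\) for distinct \(i,j,l\).

Let such an \(E_{ij}(b)\) be given. As \(\dim\cZ=r-2\ge1\), the complex \(\cZ\)
has a vertex \(\bn\in\ZZ^r\) whose coordinates are not all equal. After
permuting them we have \(n_i\ge n_j+1\). The matrices \(E_{ij}(\pm b)\) act on a
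row vector \(\bu\) by adding \(\pm bu_i\) to \(u_j\), and
\(|bu_i|q^{n_j}\le|u_i|q^{n_i}\). Hence neither \(E_{ij}(b)\) nor its inverse
increases the norm \(\nu_{\bn}\), and so \(E_{ij}(b)\) fixes \(\bn\). This
proves Theorem~\ref{Main}(v).

\section{The involution}\label{SInvolution}

\subsection{} The involution \(\bx\mapsto\hat{\bx}\) of \(\BT\) is induced by
the automorphism \(g\mapsto\hat g=J(g^{t})^{-1}J\) of \(\GL(r,K_\infty)\), where
\(J\) is the anti-diagonal permutation matrix. Thus
\(\widehat{g\bx}=\hat g\hat{\bx}\) and \(\hat\Gamma=\Gamma\). For \(\bx\in\cA\),
the point \(\hat{\bx}\) is the class of \((-x_r,\dots,-x_1)\), so \(\cA\) and
\(\cW\) are preserved.

\subsection{} Let \(d<\infty\), and represent \(\hat{\bx}\) by
\(\bx'=(1-d-x_r,\dots,1-d-x_1)\). Since \(s\mapsto d-1-s\) permutes \(D\), the
terms of \(\bx'\) are the negatives of the terms of \(\bx\). Therefore
\[
 v_{rd-k}(\bx')=-v_{k+1}(\bx)\quad\text{and}\quad
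 v_{rd-k+1}(\bx')=-v_k(\bx),
\]
and the involution maps \(\cZ(d,k)\) onto \(\cZ(d,rd-k)\). Intersecting with
\(\cW\), or translating by \(\Gamma\), gives part (vi). The proof of
Theorem~\ref{Main} is complete.

\section{An example and a concluding remark}

\begin{Example}[\(r=3\), \(d=2\), \(k=3\)]
The centered vectors with non-increasing coordinates are \((u,-1,-1)\) with
\(u\ge0\), \((0,u,-1)\) with \(-1\le u\le0\), and \((0,0,u)\) with \(u\le-1\).
In coordinates with \(x_3=0\), the graph \(\cW(2,3)\) thus consists of the edge
from \((1,0,0)\) to \((1,1,0)\) and of two half-lines that run from its ends
along the walls of \(\cW\). This agrees with the picture in
\cite[Section 9]{VI}. The set \(G\) has six elements, which give the hexagon
around the origin of \(\cA\).
\end{Example}

\begin{Remark}
A choice of \(k\) smallest terms of \(\bx\) contains, for each \(i\), an initial
segment \(x_i,\dots,x_i+c_i-1\). Hence
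\[
 v_1(\bx)+\dots+v_k(\bx)=\min_{\mathbf c}\sum_{i=1}^r
 \Big(c_ix_i+\binom{c_i}{2}\Big),
\]
where \(\mathbf c\) runs through the integral vectors with \(0\le c_i\le d\) and
\(\sum c_i=k\). The minimum is attained more than once if and only if
\(v_k(\bx)=v_{k+1}(\bx)\). In other words, \(\cA(f)\) is a tropical
hypersurface. Proposition~\ref{Local} is thus an instance of the known purity
and balancing of tropical hypersurfaces \cite[Sections 3.1 and 3.3]{MS},
although its proof above does not use that theory.
\end{Remark}

\begin{thebibliography}{MS}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and
Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[G]{G} E.-U. Gekeler, \emph{Zero distribution and decay at infinity of
Drinfeld modular coefficient forms}, Int. J. Number Theory \textbf{7} (2011).

\bibitem[II]{II} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank
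II}, J. Number Theory \textbf{232} (2022); arXiv:1708.04197.

\bibitem[V]{V} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank V:
The behavior of distinguished forms on the fundamental domain}, J. Number Theory
\textbf{222} (2021); arXiv:2009.01622.

\bibitem[VI]{VI} E.-U. Gekeler, \emph{On Drinfeld modular forms of higher rank
VI: The simplicial complex associated with a coefficient form},
arXiv:2208.09908.

\bibitem[MS]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to Tropical
Geometry}, Graduate Studies in Mathematics 161, American Mathematical Society,
2015.

\end{thebibliography}

\end{document}
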